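\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}

\title{Strongly Shill-Proof Auctions Beyond\\ Symmetry, Optimality, and a Single Item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auction is \textit{strongly shill-proof} if a seller who knows all values cannot gain from fake bids. Komo, Kominers, and Roughgarden use this property to single out the Dutch auction among public, optimal auctions with i.i.d.\ values and a fixed tie-breaking order. We show that descending bidding is forced by any priority allocation rule whose prices leave bidders the minimum rent. This holds for almost every prior, including asymmetric, irregular, and correlated ones. For almost every i.i.d.\ prior, no assumption on tie-breaking is needed. Among downward-closed environments, public shill-proof auctions can always be optimal only when the environment splits into single-item markets. With $k\ge2$ identical units, the worst-case fraction of revenue lost is between $\Omega(1/k)$ and $\tilde O(k^{-3/4})$.
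\end{abstract}

\newpage
\section{Introduction}

\subsection{Shill Bidding in Public Auctions}

\textbf{The Dutch Auction Theorem. }
A seller who bids in his own auction hopes to make the real bidders pay more. In a Dutch auction he cannot, because his first bid ends the sale and leaves him with the item. \citet{KKR}, henceforth KKR, call an auction \textit{strongly shill-proof} if fake bids are useless even to a seller who knows every value. Their main theorem (Theorem~3.6) says that the Dutch auction is the only such auction that is also public, revenue-optimal, and \textit{orderly}, meaning that ties are broken by a fixed ranking of the bidders. It concerns one item and i.i.d.\ private values. KKR also state an extension to symmetric affiliated environments, again for optimal and orderly auctions.

\textbf{What Drives Uniqueness? }
The reason that the Dutch auction is safe has nothing to do with symmetry, optimality, or tie-breaking. It does seem to depend on there being one item, and KKR leave multi-unit auctions open. We therefore ask:
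\begin{itemize}
\item Is the Dutch format still forced when bidders differ, values are correlated, the allocation is not optimal, or ties are broken arbitrarily?
\item In which environments can a public auction be both optimal and strongly shill-proof?
\item Where it cannot, how much revenue must the seller give up?
\end{itemize}

\subsection{Overview of Results}

All auctions in this paper are public. We replace optimality by a condition on prices alone. An auction is \textit{tight} if each type is indifferent to imitating the next lower type. With independent values, this says that the auction earns as much as its allocation rule permits. Our main tool is Lemma~\ref{lem:odds}: in a tight, strongly shill-proof auction, a bidder who is still choosing between two adjacent bids can learn nothing about their relative chances of winning. Figure~\ref{fig} lists the consequences.

\textbf{Single-Item Auctions. }
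Theorem~\ref{thm:main} treats every allocation rule given by a priority ranking of bidder--type pairs. It shows that a tight, strongly shill-proof auction must collect information in descending order. In particular, the auction must run a Dutch clock for as long as the ranking is \textit{contested}, an explicit combinatorial condition. For orderly rules, this holds under \textit{every} independent prior and any positive reserve, and we list all such auctions (Corollary~\ref{cor:orderly}). For arbitrary rankings it holds under almost every prior, independent or correlated.

\textbf{Arbitrary Tie-Breaking. }
For almost every i.i.d.\ prior, Theorem~\ref{thm:ties} removes orderliness altogether, so that ties may depend on the whole profile. The unconditional statement that every public, strongly shill-proof auction is Dutch is false. Section~\ref{ss:examples} shows that neither tightness nor ``almost every'' can be dropped. It also shows that the last few offers need not follow the clock, an exception that applies to KKR's theorem as well.

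\textbf{Several Winners. }
Theorem~\ref{thm:env} shows that a downward-closed environment admits an optimal, strongly shill-proof auction for all independent priors if and only if it is a disjoint union of single-item markets. For $k\ge2$ identical units, Theorem~\ref{thm:k} shows that a fraction $\Omega(1/k)$ of revenue can be lost, and constructs a randomized auction that loses only $O((\log k/k)^{3/4})$. The known guarantee for posted prices is a loss of $O(k^{-1/2})$. We do not determine the exact exponent.

\begin{figure}[t]
\centering\footnotesize
\begin{tabular}{|l|l|l|}
\hline
Allocation & Prior & Public and strongly shill-proof\\
\hline
One item, orderly, optimal & i.i.d. & Dutch (KKR)\\
One item, orderly, tight & any independent & All found (Corollary~\ref{cor:orderly})\\
One item, any priority rule, tight & almost any & Descending (Theorem~\ref{thm:main})\\
One item, highest value, any ties, tight & almost any i.i.d. & Dutch (Theorem~\ref{thm:ties})\\
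Downward-closed, optimal & all independent & Only separate markets (Theorem~\ref{thm:env})\\
$k\ge2$ units & worst independent & Loss $\Omega(1/k)$, $\tilde O(k^{-3/4})$ (Theorem~\ref{thm:k})\\
\hline
\end{tabular}
\caption{\textbf{Summary of Results.} ``Dutch'' allows for the final offers described in Section~\ref{sec:single}.}\label{fig}
\end{figure}

\subsection{Related Work}

The model, the definition of strong shill-proofness, and the pay-as-bid lemma come from KKR, who build on the credible auctions of \citet{AL}. KKR also supply the idea that a public bid can make rivals shade less. Lemma~\ref{lem:odds} turns that idea into an identity.

The closest later work is \citet{HPZ}, which studies mechanisms whose equilibria survive the leakage of bids. Those authors show that a Dutch auction ordered by ironed virtual values is leakage-proof and optimal, and they credit its optimality to Jeong and Pycia. The existence of that auction is therefore not new. Our contribution is to determine which other game trees can support pay-as-bid prices. \citet{HH} characterize descending protocols through privacy. \citet{Shinozaki} and \citet{Zeng} study sellers who add identities to an auction. \citet{Marsh} shows that one auction can have both shill-proof and non-shill-proof equilibria, so we always fix an equilibrium.

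For several winners, \citet{GZ} obtain credible matroid auctions using cryptographic commitments, which we do not use. Fixed posted prices \citep{CHMS} are strongly shill-proof, and \citet{Yan} shows that they secure a fraction $1-k^ke^{-k}/k!$ of optimal revenue with $k$ units. Our construction discards some allocations at random in order to hit target probabilities, a standard device \citep[e.g.,][]{Alaei}.

\subsection{Outline of the Paper}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:single} treats one item, and Section~\ref{sec:multi} treats several winners. Section~\ref{sec:disc} records what remains open. Full proofs are in the appendices.

\section{Model}\label{sec:model}

\subsection{Bidders and Environment}
There are $N\ge 2$ potential bidders. Bidder $i$ has a private value, or type, $\theta_i$ in a finite set $\Theta_i\subset[0,\infty)$ that contains $0$. As in KKR, a position controlled by the seller is recorded as having type $0$. The profile $\theta$ has a full-support prior $f$. For a type $t$, we write $t^-$ and $t^+$ for the adjacent types below and above it. Utilities are quasilinear.

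The set of winners must lie in a downward-closed family $\F$ that contains all singletons. ``Almost every'' refers to Lebesgue measure on the probabilities, within the stated family of priors.

\subsection{Public Auctions}
We use the direct form given by KKR's revelation principle (their Lemma~A.4). An \textbf{auction} is a finite tree. At history $h$, bidder $i$'s type is known to lie in her \textbf{cell} $\Theta_i(h)$, which at the root is $\Theta_i$. At each nonterminal history, one bidder's cell is partitioned into at least two blocks, and she publicly names the block containing her type. Terminal histories specify winners and payments. We write $x_i(\theta)\in\{0,1\}$ and $p_i(\theta)$ for the outcome of truthful play.

We maintain three conditions.
\begin{enumerate}[(i)]
\item \textit{Equilibrium.} For each type, truthful play is a best response among all strategies in the tree, including those that react to rivals' moves.
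\item \textit{Individual rationality.} Losers pay nothing, and a winner pays an amount in $[0,\theta_i]$.
\item \textit{Monotonicity.} If $i$ wins at $\theta$, then $p_i(\theta)\ge p_i(\theta_i,0_{-i})$.\footnote{KKR state monotonicity one coordinate at a time and for positive payments. The inequality here is the form used in the proof of their pay-as-bid lemma.}
\end{enumerate}
In a \textbf{randomized} auction, the outcome also depends on a finite random seed that real bidders do not see until the end. Condition (i) then holds in expectation. All other conditions, including shill-proofness, must hold for each seed. Auctions are deterministic unless we say otherwise.

\subsection{Shill-Proofness and Tightness}
\begin{definition}
An auction is \textbf{strongly shill-proof} if, for every set $R$ of real bidders and every $\theta$,
\[\sum_{i\in R}p_i(\theta)\le\sum_{i\in R}p_i(\theta_R,0_{-R}).\]
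\end{definition}

\begin{definition}
An auction is \textbf{tight} if each positive type $t$ is indifferent between truthful play and playing throughout as $t^-$. It is \textbf{optimal} if its expected revenue is $\OPT$, the maximum over all Bayesian incentive compatible, interim individually rational mechanisms.
\end{definition}

With independent values, let $X_i(t)$ be the probability that type $t$ wins. Let $\varphi_i(t)=t-(t^+-t)\Prob[\theta_i>t]/\Prob[\theta_i=t]$, with $\varphi_i(t)=t$ at the top type. Let $\bar\varphi_i$ be the ironed version of $\varphi_i$. It is nondecreasing and has $\bar\varphi_i(0)\le0$. We use the following standard facts.

\begin{lemma}[\citealp{Myerson,Elkind}]\label{lem:myerson}
Suppose that values are independent.
\begin{enumerate}[(i)]
\item In equilibrium each $X_i$ is nondecreasing. Revenue is at most $\E\sum_i\varphi_iX_i$, with equality exactly when the auction is tight.
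\item Suppose $X_i$ is nondecreasing and type $t$ pays, when she wins,
\begin{equation}\label{eq:price}
b_i(t)=t-\sum_{s<t}(s^+-s)\frac{X_i(s)}{X_i(t)}.
\end{equation}
Then no type gains by playing throughout as another, and each positive type is indifferent to playing as the next lower type. No other prices give this indifference.
\item For nondecreasing $X_i$ we have $\E\varphi_iX_i\le\E\bar\varphi_iX_i$, with equality if $X_i$ is constant on the level sets of $\bar\varphi_i$. Moreover, $\OPT=\E\max_{S\in\F}\sum_{i\in S}\bar\varphi_i(\theta_i)$.
\end{enumerate}
\end{lemma}
Thus an optimal auction is tight and maximizes ironed virtual surplus at every profile.

\section{Single-Item Auctions}\label{sec:single}

\subsection{Direct Mechanisms}
The two lemmas in this subsection hold in every environment and for every prior. The first is essentially KKR's Lemma~3.1.

\begin{lemma}[Pay-as-bid]\label{lem:pab}
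A strongly shill-proof auction is \textbf{pay-as-bid}: $p_i(\theta)=x_i(\theta)b_i(\theta_i)$, where $b_i(\theta_i)=p_i(\theta_i,0_{-i})$. Conversely, suppose that a winner's payment depends only on her type, and that she still wins whenever rivals' types are replaced by $0$. Then monotonicity and strong shill-proofness hold.
\end{lemma}

Let $W_i(t)=\{\theta_{-i}:x_i(t,\theta_{-i})=1\}$. Call two types of $i$ \textbf{equivalent} if they have the same set $W_i$.

\begin{lemma}[Constant odds]\label{lem:odds}
In a tight, pay-as-bid auction, let $\tau$ be a positive type with $W_i(\tau^-)\ne\emptyset$. Suppose that $\Theta_i(h)$ contains a type equivalent to $\tau$ and a type equivalent to $\tau^-$. Then
\[\Prob\big[\Theta_{-i}(h)\mid W_i(\tau),\ \theta_i=\tau\big]=\Prob\big[\Theta_{-i}(h)\mid W_i(\tau^-),\ \theta_i=\tau\big].\]
\end{lemma}

Type $\tau$ is indifferent between the two bids at the outset, and their prices never change. If some history favored one bid, she could profit by switching to it there.

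\subsection{Dutch Auctions}
A \textbf{ladder} is a list of \textbf{rungs} $1,\dots,L$. Each rung has an owner and consists of one or more consecutive positive types of that owner. Adjacent rungs have different owners. A bidder's rungs are disjoint, rise with her type, and cover an upper segment of her types. Her remaining types are \textbf{inactive}. The item goes to the owner of the highest occupied rung, and is unsold if no rung is occupied.

Any priority ranking of bidder--type pairs that respects each bidder's own order, with positive reserves, yields a ladder. The \textbf{Dutch auction} for a ladder goes down the rungs, offers each owner the item at her price for that rung, and stops at the first acceptance.

Let $D_j(\ell)$ be the set of $j$'s types that are inactive or lie on rungs below $\ell$. If $i$ owns $\ell$, then the types on $\ell$ win exactly on $W(\ell)=\prod_{j\ne i}D_j(\ell)$. If $i$ also owns a lower rung, let $\ell^-$ be the highest such rung, and call $(\ell^-,\ell)$ a \textbf{step}. Rungs strictly between $\ell^-$ and $\ell$ are \textbf{inside} the step, and their owners \textbf{interfere} with it. The step is \textbf{open} at $h$ if $\Theta_i(h)$ meets both of its rungs and $\Theta_{-i}(h)$ meets $W(\ell)$.

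\begin{definition}
An auction is \textbf{descending} if, whenever a step $(\ell^-,\ell)$ is open at $h$, every interfering bidder $j$ has $D_j(\ell)\subseteq\Theta_j(h)$. It is \textbf{gap-free} if, whenever a bidder can still win, the rungs that meet her cell are consecutive among her rungs.
\end{definition}

\begin{definition}
Rung $\ell$ is \textbf{contested} if every bidder owns a rung below $\ell$, and her highest such rung lies inside some step $(a^-,a)$ with $a\le\ell$. An auction \textbf{runs the clock through} $\ell$ if the following holds once all higher rungs have been declined. Only the owner of $\ell$ moves until she has disclosed whether her type is on $\ell$. If it is, she wins. If it is not, she has disclosed nothing else.
\end{definition}

One further condition excludes exact coincidences among probabilities.

\begin{definition}
A prior is \textbf{nondegenerate} for a ladder if the following holds for each step $(\ell^-,\ell)$, with owner $i$ and lowest type $\tau$ on $\ell$. If $E=\prod_{j\ne i}E_j\subseteq W(\ell)$ is nonempty and $E_j\neq D_j(\ell)$ for exactly one interfering bidder $j$, then
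\[\Prob[W(\ell^-)\mid E,\ \theta_i=\tau]\ne\Prob[W(\ell^-)\mid W(\ell),\ \theta_i=\tau].\]
\end{definition}

\begin{proposition}\label{prop:nondeg}
Almost every prior is nondegenerate for all ladders. So is almost every independent prior, and almost every i.i.d.\ prior. If no bidder has more than one type inside any step, then every independent prior is nondegenerate.
\end{proposition}

\begin{theorem}\label{thm:main}
Fix a ladder.
\begin{enumerate}[(i)]
\item Under any nondegenerate prior, every tight, strongly shill-proof auction that implements the ladder is descending.
\item Every descending auction runs the clock through all contested rungs.
\item Under any independent prior, every descending, gap-free tree that determines the winner and her rung is, with prices \eqref{eq:price}, a tight and strongly shill-proof auction. The Dutch auction is one such tree.
\end{enumerate}
\end{theorem}

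\begin{proof}[Proof Sketch]
The first premature disclosure by an interfering bidder changes the odds of an open step, contrary to Lemma~\ref{lem:odds}. At a contested rung, each bidder's remaining lower types are protected in this way by someone else's step, so the only possible move is the next Dutch offer. Conversely, in a descending, gap-free tree, a rival's move multiplies all of a bidder's winning probabilities by a common factor. It therefore never changes her best bid.
\end{proof}

Call a ladder \textbf{round-robin} if every bidder has $M$ rungs, each rung is one type, and the owners cycle in a fixed order. KKR's orderly allocation rules with a positive reserve have this form.

\begin{corollary}\label{cor:orderly}
Fix a round-robin ladder and any independent prior. The tight, strongly shill-proof auctions that implement the ladder are exactly the descending trees that determine the winner and her rung, with prices \eqref{eq:price}. Each runs the clock through all but the lowest $N+1$ rungs.
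\end{corollary}

This recovers KKR's conclusion, apart from the final offers, without symmetry, regularity, or an optimal reserve. Theorem~\ref{thm:main} also covers optimal auctions for asymmetric and irregular independent priors. If ironed virtual values are nonzero and no two bidders share a positive one, then every optimal auction is tight and implements the ladder of ironed virtual values. No tie-breaking hypothesis is needed in that case.

\subsection{Arbitrary Tie-Breaking and Arbitrary Allocations}
Symmetric bidders do tie, and a tie-breaking rule that consults the whole profile need not give a ladder. Fix a common type set and a positive reserve. Number the types at or above the reserve as \textbf{levels} $1,\dots,M$, and give the other types level $0$. An auction is \textbf{standard} if it sells exactly when some bidder meets the reserve, and always sells to a bidder of highest value. For almost every regular i.i.d.\ prior, virtual values are distinct and nonzero, so every optimal auction is standard and tight.

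\begin{theorem}\label{thm:ties}
For almost every i.i.d.\ prior, every standard, tight, strongly shill-proof auction proceeds by Dutch offers for as long as two bidders may still have level at least $3$ and no offer has been accepted. In each offer, a bidder with the highest remaining possible value discloses, before anyone else moves, whether her type lies in a top segment of her cell. If it does, she wins. If it does not, she has disclosed nothing else.
\end{theorem}

For generic correlated priors, the defining feature of the Dutch auction survives with no assumption on the allocation rule or the environment.

\begin{proposition}\label{prop:any}
For almost every prior, every tight, strongly shill-proof auction has the following property. Suppose that $\tau,\tau^-\in\Theta_i(h)$, that $W_i(\tau)$ and $W_i(\tau^-)$ are nonempty and distinct, and that $b_i(\tau)>0$. If some rival has revealed by $h$ that her type is not $0$, then neither $\tau$ nor $\tau^-$ can still win.
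\end{proposition}

\subsection{The Exceptions Are Real}\label{ss:examples}

\begin{example}[The final offers]
In an orderly, optimal auction, the lowest $N$ rungs all carry the reserve price. Run the clock through the higher rungs. Then ask all bidders, from lowest priority to highest, whether they accept the reserve price, and sell to the highest-priority acceptor. This tree is descending, so it is strongly shill-proof by Corollary~\ref{cor:orderly}. It is not the Dutch auction, because an acceptance need not end it. The uniqueness in KKR's Theorem~3.6 should be read with an exception for the final offers.
\end{example}

\begin{example}[Degenerate priors]
Let two bidders have values uniform on $\{0,3,4,5,6,7\}$. The virtual values are $-15,-1,1,3,5,7$. An optimal ladder, listed from the bottom as (owner, types), is
\[(2,\{4\}),\quad(1,\{4,5\}),\quad(2,\{5,6\}),\quad(1,\{6,7\}),\quad(2,\{7\}).\]
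Let bidder 1 first announce whether her value lies in $\{0,4,6\}$ or in $\{3,5,7\}$, and then run the Dutch auction for this ladder. The announcement is independent of her rung and does not affect later offers, so it changes nobody's incentives. The auction is optimal and strongly shill-proof, but does not begin with a Dutch offer. Hence Theorems~\ref{thm:main}(i) and~\ref{thm:ties} do not extend to all priors.
\end{example}

\begin{example}[Slack prices]
Let two bidders with types $\{0,1,2\}$ announce their values in turn. Sell at price $1$ to the highest positive report, breaking ties for bidder 1. Truthful reporting is dominant, and Lemma~\ref{lem:pab} gives strong shill-proofness. The ladder is round-robin and its top rung is contested, but no clock is run. Hence tightness cannot be dropped.
\end{example}

\section{Auctions with Several Winners}\label{sec:multi}
Values are independent throughout this section.

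\subsection{Exact Optimality}
Say that $\F$ is a \textbf{union of single-item markets} if the bidders can be divided into groups so that the feasible sets are those with at most one member from each group. In a matroid environment, a \textbf{round-robin greedy rule} gives each bidder's top $M$ types the levels $1,\dots,M$. It ranks the bidders with these types by level, and then by a fixed order. It goes down this ranking and serves each bidder whom it is still feasible to add.

\begin{theorem}\label{thm:env}\leavevmode
\begin{enumerate}[(i)]
\item Fix a matroid, any independent prior, and a round-robin greedy rule with $M\ge3$. A tight, strongly shill-proof auction implements this rule if and only if the matroid is a union of single-item markets.
\item A downward-closed environment has an optimal, strongly shill-proof auction for every independent prior if and only if it is a union of single-item markets.
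\end{enumerate}
Both statements remain true if randomized auctions are allowed.
\end{theorem}

\begin{proof}[Proof Sketch]
In a connected matroid of rank at least two, whoever moves first has a rival whose top type always wins. By Lemma~\ref{lem:odds}, the move then cannot change any of that rival's winning probabilities. Yet every informative move changes one of them. For (ii), any other environment contains either such a matroid or three bidders among whom a shill can help a high payer displace a low payer.
\end{proof}

In particular, with $2\le k<N$ identical units and i.i.d.\ values having at least three positive, strictly increasing virtual values, KKR's theorem has no analogue: no orderly, optimal auction is strongly shill-proof.

\subsection{Approximate Optimality}
Let $\varepsilon_k$ be the supremum, over all $N$ and all independent priors, of the fraction of $\OPT$ lost by the best strongly shill-proof randomized auction for $k$ identical units. Theorem~\ref{thm:env} gives $\varepsilon_1=0$.

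\begin{theorem}\label{thm:k}
There are constants $c,C>0$ such that, for all $k\ge2$,
\[\frac ck\ \le\ \varepsilon_k\ \le\ C\left(\frac{\log k}{k}\right)^{3/4}.\]
\end{theorem}

\begin{proof}[Proof Sketch]
We let each bid's fate depend only on answers given \textit{later}, so that watching the auction is useless. Only about $\sqrt{k\log k}$ bidders have values near the clearing level, and we ask about those values first. Most questions about high values come last, which lets the earlier bids be rationed against the realized high demand. An early ``yes'' reveals that the bidder's value is not high, so the rationing rule substitutes simulated answers for her later ones. The only demand that the rule cannot see comes from about $\sqrt{k\log k}$ bidders. It fluctuates by $\tilde O(k^{1/4})$ units, which is the supply we hold back. The lower bound embeds the two-unit impossibility among $k-2$ nearly certain buyers.
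\end{proof}

The same method shows that exact optimality is fragile as a source of uniqueness. The auction below asks about values in \textit{ascending} order, even when there is one item.

\begin{proposition}\label{prop:rare}
In any matroid environment, suppose that $\Prob[\bar\varphi_i(\theta_i)>0]\le\gamma$ for all $i$. Then some strongly shill-proof randomized auction earns at least $(1-\gamma)\OPT$.
\end{proposition}

\section{Discussion}\label{sec:disc}

\subsection{The Cost of Public Bidding}
In a matroid, a sealed-bid, pay-as-bid auction can be optimal and strongly shill-proof, since adding a bid never helps a rival under the greedy rule. The loss in Theorem~\ref{thm:k} is therefore the cost of making bids public. We have shown that its exponent lies between $3/4$ and $1$, and we do not know the true value. Our upper bound uses a lottery, and we do not know whether deterministic auctions can match it.

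\subsection{Dependent Values}
For correlated priors, Theorem~\ref{thm:main} and Proposition~\ref{prop:any} give necessary conditions only. We do not claim that every ladder then has a tight equilibrium, and we do not identify the best strongly shill-proof auction. Unlike KKR, we do not consider interdependent values.

\begin{thebibliography}{99}
\bibitem[Akbarpour and Li(2020)]{AL} \textsc{Akbarpour, M. and S. Li} (2020): ``Credible auctions: A trilemma,'' \emph{Econometrica}, 88, 425--467.
\bibitem[Alaei(2014)]{Alaei} \textsc{Alaei, S.} (2014): ``Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers,'' \emph{SIAM Journal on Computing}, 43, 930--972.
\bibitem[Chawla et~al.(2010)]{CHMS} \textsc{Chawla, S., J. Hartline, D. Malec, and B. Sivan} (2010): ``Multi-parameter mechanism design and sequential posted pricing,'' in \emph{Proceedings of STOC}.
\bibitem[Elkind(2007)]{Elkind} \textsc{Elkind, E.} (2007): ``Designing and learning optimal finite support auctions,'' in \emph{Proceedings of SODA}, 736--745.
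\bibitem[Ganesh and Zhang(2025)]{GZ} \textsc{Ganesh, A. and Q. Zhang} (2025): ``Truthful, credible, and optimal auctions for matroids via blockchains and commitments,'' arXiv:2507.04592.
\bibitem[H\"afner et~al.(2026)]{HPZ} \textsc{H\"afner, S., M. Pycia, and H. Zeng} (2026): ``Mechanism design with information leakage,'' arXiv:2511.00715.
\bibitem[Haupt and Hitzig(2021)]{HH} \textsc{Haupt, A. and Z. Hitzig} (2021): ``Contextually private mechanisms,'' arXiv:2112.10812.
\bibitem[Komo, Kominers, and Roughgarden(2024)]{KKR} \textsc{Komo, A., S. D. Kominers, and T. Roughgarden} (2024): ``Shill-proof auctions,'' arXiv:2404.00475. Numbering follows the latest version.
\bibitem[Marsh(2026)]{Marsh} \textsc{Marsh, B.} (2026): ``Coexistence of shill-proof and non-shill-proof equilibria in a public auction,'' arXiv:2610.06262.
\bibitem[Myerson(1981)]{Myerson} \textsc{Myerson, R.} (1981): ``Optimal auction design,'' \emph{Mathematics of Operations Research}, 6, 58--73.
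\bibitem[Oxley(2011)]{Oxley} \textsc{Oxley, J.} (2011): \emph{Matroid Theory}, 2nd ed., Oxford University Press.
\bibitem[Shinozaki(2024)]{Shinozaki} \textsc{Shinozaki, H.} (2024): ``Shill-proof rules in object allocation problems with money,'' HIAS Discussion Paper E-137.
\bibitem[Yan(2011)]{Yan} \textsc{Yan, Q.} (2011): ``Mechanism design via correlation gap,'' in \emph{Proceedings of SODA}.
\bibitem[Zeng(2025)]{Zeng} \textsc{Zeng, H.} (2025): ``Identity-compatible auctions,'' arXiv:2511.00723.
\end{thebibliography}

\appendix
\section{Single-Item Auctions (Section~\ref{sec:single}) Appendix}

The \textbf{zero path} is the play that results when all types are $0$. No history on it is terminal while some remaining profile gives an outcome different from that of the zero profile.

\subsubsection*{Proof of Lemma~\ref{lem:pab}.}
Taking $R=\{i\}$ gives $p_i(\theta)\le p_i(\theta_i,0_{-i})$. Monotonicity gives the reverse inequality when $i$ wins. For the converse, each winner in $R$ still wins, at the same price, when the types outside $R$ are set to $0$. Payments are nonnegative, so revenue from $R$ does not fall. The case $R=\{i\}$ also gives monotonicity. \qed

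\subsubsection*{Proof of Lemma~\ref{lem:odds}.}
Equivalent types that sometimes win have the same price, since otherwise one would imitate the other. Let $t,t'\in\Theta_i(h)$ be equivalent to $\tau$ and $\tau^-$, respectively. By tightness, type $\tau$ earns her equilibrium payoff $U$ by playing as $t$, and also by playing as $t'$. We have $U>0$, because $b_i(\tau^-)\le\tau^-<\tau$ and $W_i(\tau^-)$ has positive probability. In particular, $W_i(\tau)\neq\emptyset$.

Under either strategy, $h$ is reached exactly when $\theta_{-i}\in\Theta_{-i}(h)$. Let $u$ and $u'$ be the parts of the two expected payoffs earned on this event. Playing as $t$ but switching to $t'$ at $h$ earns $U-u+u'$, so $u'\le u$. The opposite switch gives $u\le u'$. Since each strategy pays a fixed price, the two sides of the claimed identity are $u/U$ and $u'/U$. \qed

\subsubsection*{Proof of Proposition~\ref{prop:nondeg}.}
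Fix a step and a set $E$, and let $j$ be the exceptional interfering bidder. Put $A=D_j(\ell^-)$ and $I=D_j(\ell)\setminus A$. Both sets are nonempty.

Under independence, $\Prob[W(\ell^-)\mid E]$ is a product over rivals. A rival who does not interfere contributes $1$. Every interfering rival other than $j$ contributes the same positive factor as she does under $W(\ell)$. Nondegeneracy therefore fails only if
\[\frac{f_j(E_j\cap A)}{f_j(A)}=\frac{f_j(E_j\cap I)}{f_j(I)}.\]
If $I$ is a single type, then the right side is $0$ or $1$. Equality forces $E_j=\emptyset$ or $E_j=D_j(\ell)$, and both are excluded.

In general, the two sides involve disjoint sets of variables. They agree identically only if both are constant, which again means that both are $0$ or both are $1$. Failure is thus a nontrivial polynomial condition on $f_j$. It holds only on a null set of independent priors, or of i.i.d.\ priors.

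Among all priors, failure is also a polynomial condition. It is nontrivial because some independent prior avoids it. There are finitely many ladders, steps, and sets $E$. \qed

\subsubsection*{Proof of Theorem~\ref{thm:main}.}
\textbf{Part (i). }
Suppose that the descending condition fails at $h$ for a step $(\ell^-,\ell)$ owned by $i$. Cells only shrink, so the step is open at every predecessor of $h$. We may therefore take $h$ to be the first failure for this step on its path. Then exactly one interfering bidder $j$ has $D_j(\ell)\not\subseteq\Theta_j(h)$.

Let $E=W(\ell)\cap\Theta_{-i}(h)$, and let $\tau$ be the lowest type on $\ell$. Then $\tau^-$ lies on $\ell^-$, and types on a common rung are equivalent. Lemmas~\ref{lem:pab} and~\ref{lem:odds} apply. Since $W(\ell^-)\subseteq W(\ell)$, the identity in Lemma~\ref{lem:odds} rearranges to
\[\Prob[W(\ell^-)\mid E,\ \theta_i=\tau]=\Prob[W(\ell^-)\mid W(\ell),\ \theta_i=\tau].\]
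This contradicts nondegeneracy.

\textbf{Part (ii). }
If $\ell<L$ is contested, then so is $\ell+1$. Indeed, the only new highest rung is $\ell$ itself, and it lies inside the step $((\ell+1)^-,\ell+1)$.

Say that $h$ is \textit{at} $\ell$ if the owner's cell is her set $D_i(\ell)$ together with at least one type on $\ell$, and every other cell equals $D_j(\ell)$. The root is at $L$. Let $h$ be at a contested rung $\ell$. Then $h$ is not terminal, and every step $(a^-,a)$ with $a\le\ell$ is open.

Let $j$ move at $h$. Her highest rung below $\ell$ is inside such a step, which another bidder owns. That step remains open after $j$ names the block containing $0$. This block must therefore contain $D_j(a)$, which includes $D_j(\ell)$. Since there are at least two blocks, $j$ is the owner of $\ell$, and all her other blocks lie within rung $\ell$. Naming any of them wins the item. Naming the block containing $0$ leads to a history at $\ell$ or at $\ell-1$. Induction completes the proof.

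\textbf{Part (iii). }
Fix $i$, and let $X(t\mid h)$ be the probability that type $t$ wins, given $\theta_{-i}\in\Theta_{-i}(h)$. We claim that for some $c(h)\ge0$,
\begin{equation}\label{eq:prop}
X(t\mid h)=c(h)X_i(t)\qquad\text{for all }t\in\Theta_i(h).
\end{equation}
This is clear if $i$ can no longer win. Otherwise, consider a step $(\ell^-,\ell)$ whose two rungs meet her cell. If it is not open, then both rungs win with probability $0$. If it is open, then each interfering bidder's cell contains $D_j(\ell)$, and every other rival has $D_j(\ell)=D_j(\ell^-)$. By independence, the ratio of the two winning probabilities equals its value at the root. The tree is gap-free and inactive types never win, so \eqref{eq:prop} follows.

Next, the best payoff from $h$ for a bidder with true value $v$ is
\[\max_{t\in\Theta_i(h)}X(t\mid h)\,(v-b_i(t)).\]
We show this by backward induction. It is immediate at terminal histories and at $i$'s own moves. At a rival's move, \eqref{eq:prop} shows that one type $t$ attains the maximum at every successor, so the expectation and the maximum commute.

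At the root, Lemma~\ref{lem:myerson}(ii) now gives equilibrium and tightness. A winner under a ladder still wins when rivals are set to $0$, so Lemma~\ref{lem:pab} gives the remaining conditions.

Finally, consider the Dutch auction. Each cell is a lower segment of types or an accepted rung, so the tree is gap-free. A step $(\ell^-,\ell)$ is open only while nobody has accepted and the clock has not passed $\ell$. Hence the tree is descending. \qed

\subsubsection*{Proof of Corollary~\ref{cor:orderly}.}
Each rival has exactly one type inside each step, so the prior is nondegenerate. Necessity follows from Theorem~\ref{thm:main}(i), Lemma~\ref{lem:pab}, and Lemma~\ref{lem:myerson}(ii).

Let $\ell\ge N+2$. A bidder's highest rung $a$ below $\ell$ satisfies $a\ge2$. If $a\le N$, it is inside the step $(1,N+1)$. Otherwise it is inside $(a+1-N,a+1)$. So $\ell$ is contested, and every descending tree runs the clock through it.

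After an acceptance, only the acceptor can win, and her cell is one rung. Once rung $N+2$ has been declined, no bidder has more than two rungs left, and these are consecutive. Thus every descending tree is gap-free, and Theorem~\ref{thm:main}(iii) gives sufficiency. \qed

\subsubsection*{Proof of Theorem~\ref{thm:ties}.}
We identify positive levels with types. For $t\in\Theta_i(h)$, define the polynomial
\[P^h_t=\sum_{\theta_{-i}\in W_i(t)\cap\Theta_{-i}(h)}\ \prod_{j\ne i}f(\theta_j)\]
in the variables $f(s)$. There are finitely many trees and allocation rules. So for almost every $f$, any equation of the form
\begin{equation}\label{eq:poly}
P^{h'}_tP^h_1=P^{h'}_1P^h_t
\end{equation}
that holds at $f$ holds as an identity of homogeneous polynomials. Fix such an $f$.

Call $t$ \textit{linked} at $h$ if a chain of pairs in $\Theta_i(h)$, each satisfying the hypothesis of Lemma~\ref{lem:odds}, joins $t$ to level $1$. If $t$ is linked at $h$ and $h'$ follows $h$ by a rival's move, then Lemma~\ref{lem:odds}, applied at $h$ and at $h'$, gives \eqref{eq:poly}.

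\textit{Claim.} Let $j$ move at a history $h$ on the zero path, with level $2$ in her cell. Let $t$ be a linked type of a rival $i$. Let $T$ be a set of types that contains all levels up to $2$, and suppose that $t$ wins against every profile in $\Theta_{-i}(h)$ whose entries all lie in $T$. Then $\Theta_j(h)\cap T$ lies in a single block.

To prove the claim, let $h'$ follow a block $A$, and set the variables outside $T$ to zero in \eqref{eq:poly}. The polynomials $P_1^h\neq0$ and $P_1^{h'}$ involve only levels $0$ and $1$. We obtain
\[\frac{f(A\cap T)}{f(\Theta_j(h)\cap T)}=\frac{P^{h'}_1}{P^h_1}.\]
The right side does not involve the variable for level $2$. The left side depends on that variable unless $A\cap T$ is empty or equals $\Theta_j(h)\cap T$. This proves the claim.

Now call a history on the zero path \textit{clean} if two conditions hold. First, each cell consists of all types up to some level $m_i\ge2$. Second, every earlier departure from the zero path would have won the item for the bidder who made it. We may assume $M\ge3$, so the root is clean.

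Let $h$ be clean, with $m_i\ge3$ for at least two bidders. Let $j$ move at $h$, and put $m=\max_{i\ne j}m_i\ge3$. Apply the claim to level $m$ of a rival, with $T$ the types of level below $m$. All of $j$'s types in $T$ lie in the block containing $0$. After any other block, no rival can win with level $1$. By \eqref{eq:poly}, no rival can win with any level, so $j$ wins.

Let $E$ be the set of $j$'s types in $\Theta_j(h)$ that win against all of $\Theta_{-j}(h)$. We have shown that $E$ contains every block without $0$, so it is nonempty. It contains all of her levels above $m$ and none below $m$, so it is a top segment of her cell. Its members are equivalent, since by cleanness they all lose outside $\Theta_{-j}(h)$.

Follow the zero path while $j$'s cell still contains some $e\in E$. If $j$ moves again, the preceding argument shows that she can split off only types in $E$. Her cell therefore retains all types below $E$, so $e$ is linked. If a rival were to move, the claim with $t=e$ and $T$ the set of all types would leave that rival a single block, which is impossible. Nor can the auction end.

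Hence $j$ alone moves until she has disclosed whether $\theta_j\in E$. If $\theta_j\notin E$, the resulting history is clean, because her cell retains all levels up to $m-1\ge2$. Induction completes the proof. \qed

\subsubsection*{Proof of Proposition~\ref{prop:any}.}
Let $P$ and $Q$ be the sums of the variables $f(\tau,\theta_{-i})$ over $W_i(\tau)$ and $W_i(\tau^-)$, respectively. Let $P^h$ and $Q^h$ be their restrictions to $\Theta_{-i}(h)$. Lemma~\ref{lem:odds} gives $P^hQ=PQ^h$. For almost every $f$, this must be a polynomial identity.

The linear forms $P$ and $Q$ are nonzero and not proportional. By unique factorization, $P^h=cP$ and $Q^h=cQ$ for some constant $c$. All coefficients are $0$ or $1$, so $c\in\{0,1\}$. Since $p_i(\tau,0_{-i})=b_i(\tau)>0$, we have $0_{-i}\in W_i(\tau)$. But $0_{-i}\notin\Theta_{-i}(h)$, so $c=0$. \qed

\section{Several Winners (Section~\ref{sec:multi}) Appendix}

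\subsection{Exact Optimality}
We use standard matroid facts \citep{Oxley}. A matroid is the direct sum of its connected components. Any two elements of a component lie on a common circuit. Greedy serves a ranked bidder exactly when she is not spanned by the bidders ahead of her. A loopless matroid is a union of single-item markets exactly when every component has rank one.

\subsubsection*{Proof of Theorem~\ref{thm:env}.}
\textbf{Existence. }
Run one Dutch auction per market, one after another. For (ii), use the ladder of positive ironed virtual values, with ties between bidders broken by index. By independence, Theorem~\ref{thm:main}(iii) applies to each market. Lemma~\ref{lem:myerson} gives optimality in (ii).

\textbf{Impossibility in (i). }
We rule out every tight, pay-as-bid auction. This also covers randomized auctions: the allocation is the same for all seeds, so we may average the prices over seeds.

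Let $K$ be a component of rank at least two. Some member of $K$ must move on the zero path. Let $j$ be the first to do so, and let $A$ be any of her blocks. Let $i$ be the member of $K$ who comes first in the fixed order among those outside $j$'s parallel class. At level $M$, only members of that class can be ahead of $i$ within $K$. They do not span her, so she always wins.

The events $W_i(m)$ depend only on types in $K$. By independence and Lemma~\ref{lem:odds}, applied just after $j$ names $A$, the probability $\Prob[\theta_j\in A\mid W_i(m)]$ is the same for $m=1,\dots,M$. At $m=M$ it equals $\Prob[\theta_j\in A]$. Hence $\Prob[W_i(m)\mid\theta_j\in A]=\Prob[W_i(m)]$ for every $m$.

Let $G_m$ be the event that $j$ is not ahead of $i$ when $i$ has level $m$. Then
\[\Prob[W_i(m)\mid\theta_j\in A]=\alpha_m+\beta_m\Prob[G_m\mid\theta_j\in A],\]
where $\alpha_m$ and $\beta_m$ do not depend on $A$. Here $\beta_m$ is the probability that $j$'s being ahead decides whether $i$ wins.

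For $m<M$ we have $\beta_m>0$. To see this, take a circuit through $i$ and $j$, put its other members at level $M$, and set everyone else to $0$. It follows that $\Prob[G_m\mid\theta_j\in A]=\Prob[G_m]$ for $m=1,2$.

The event $G_2\setminus G_1$ consists of a single type of $j$. This type has positive conditional probability given each block, so it belongs to every block. That contradicts the existence of two blocks.

\textbf{Impossibility in (ii). }
Suppose that $\F$ is not a union of single-item markets. Then either infeasibility of pairs is not transitive, or some minimal infeasible set has at least three members. In each case, give all bidders not mentioned below the single type $0$.

\textit{Case 1 ($\{1,2\}$ is feasible, but $\{1,3\}$ and $\{2,3\}$ are not).}
Let $\theta_1$ be uniform on $\{0,3,5\}$, with virtual values $-6,1,5$. Let $\theta_2$ and $\theta_3$ be uniform on $\{0,2\}$, so that their positive type has virtual value $2$. In an optimal auction, bidder 1 loses at $(3,0,2)$ and wins at $(3,2,2)$. Her type $0$ never wins, so tightness and individual rationality force her type $3$ to pay $3$ whenever she wins. With $R=\{1,3\}$, a shill bid by bidder 2 raises revenue from at most $2$ to $3$.

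\textit{Case 2 (a minimal infeasible set $K$ has at least three members).}
Let each $i\in K$ be uniform on $\{0,3\lambda_i,4\lambda_i,5\lambda_i\}$, for distinct $\lambda_i\in[1,1.1]$. Her virtual values are $\lambda_i$ times $-9,1,3,5$. The unique optimal allocation on $K$ is a round-robin greedy rule for $|K|-1$ units, with $M=3$. This matroid is connected and has rank at least two, so part (i) applies. \qed

\subsection{Schedules}
A \textbf{schedule} is a finite sequence of questions. Question $q$ has an owner and a nonempty set $S_q$ of her positive types. Sets with the same owner are disjoint. The auction goes through the schedule and asks each owner whether her type is in $S_q$, skipping her if she has already said yes.

Attach a \textbf{coin} $Y_q\in\{0,1\}$ to each question. If the question is asked, $Y_q$ is the answer. If it is skipped, $Y_q$ is drawn independently from the seed, with the probability that it would have had if asked:
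\[\Prob[\theta_i\in S_q\mid \theta_i\text{ is in none of the owner's earlier sets}].\]
Under truthful play, the coins are then independent. Call a coin \textit{on} if it equals $1$. A bidder's first on-coin is her true answer, and all coins of a type-$0$ bidder are off.

For each $q$, choose an event $E_q$ that depends only on $(Y_{q'})_{q'\ge q}$ and on further independent randomness in the seed. A bidder who said yes at $q$ wins if and only if $E_q$ occurs. Put $X_i(t)=\Prob[E_q\mid Y_q=1]$ for $t\in S_q$, and $X_i(t)=0$ for types in no such set.

\begin{lemma}\label{lem:schedule}
Suppose that
\begin{enumerate}[(a)]
\item the set of winners is always feasible;
\item each $E_q$ is preserved when all coins of any bidder other than its owner are turned off; and
\item each $X_i$ is nondecreasing.
\end{enumerate}
Then, with prices \eqref{eq:price}, the schedule is a tight, strongly shill-proof randomized auction.
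\end{lemma}
\begin{proof}
Rivals' answers do not depend on $i$'s behavior. What $i$ observes before question $q$ is determined by her own answers and by rivals' earlier coins. If she says yes at $q$, the later coins are independent of those observations. So for $t\in S_q$ she wins with probability $X_i(t)$, whatever the history.

The payoff of any strategy is therefore an average of payoffs from imitating fixed types. Lemma~\ref{lem:myerson}(ii) gives equilibrium and tightness. Condition (b) and Lemma~\ref{lem:pab} give monotonicity and strong shill-proofness for each seed.
\end{proof}

A \textbf{class} is a maximal set of one bidder's types that share a positive ironed virtual value. Number all bidders' classes $c=1,2,\dots$ in nonincreasing order of this value $w_c$. Let $\pi_c$ be the probability, or \textit{mass}, of class $c$. If each $X_i$ is constant on classes and zero elsewhere, then Lemma~\ref{lem:myerson} shows that a tight auction earns $\sum_cw_c\pi_cX_c$, where $X_c$ is the winning probability of class $c$.

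\subsubsection*{Proof of Proposition~\ref{prop:rare}.}
Ask about the classes in reverse numerical order. Let $E_c$ be the event that the owner of $c$ is not spanned by the other bidders who have an on-coin in a class $c'<c$. No winner is spanned by the winners in lower-numbered classes, which gives (a). Conditions (b) and (c) are immediate.

We have $\pi_c\ge(1-\gamma)\Prob[Y_c=1]$. Revenue is therefore at least $(1-\gamma)\E\sum_cw_cY_c\one[E_c]$. Run the greedy algorithm on all on-coins, treating one bidder's coins as parallel elements. It selects $c$ only if $Y_c=1$ and $E_c$ holds. The on-coins include the true classes, so its expected weight is at least $\OPT$. \qed

\subsection{Proof of Theorem~\ref{thm:k}}

\subsubsection*{The upper bound.}
By enlarging $C$, we may assume that $k$ is large. Put $m=\lceil8\sqrt{k\ln k}\,\rceil$ and $\Delta=\lceil8\sqrt{m\ln k}\,\rceil$.

\textbf{Bands. }
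Assign class $c$ to \textbf{band} $\max\{0,\lceil\pi_1+\dots+\pi_c\rceil-(k-m)\}$. Keep bands $0,\dots,2m$, and drop the remaining classes. Each class has mass less than $1$, which gives the following bounds.
\begin{itemize}
\item Band $0$ has mass at most $k-m$. Its mass exceeds $k-m-1$ if any class lies outside it.
\item Each other band has mass at most $2$, and bands $1,\dots,2m$ together have mass at most $2m+1$.
\item The kept mass is at most $k+m$. It exceeds $k+m-1$ if any class is dropped.
\end{itemize}
Let $L_j$ be bidder $j$'s band, with $L_j=\infty$ if her type is in no kept class. Let $n(\ell)=\#\{j:L_j\le\ell\}$, and let $n_{-i}(\ell)$ be the same count without $i$.

\textbf{The schedule. }
Move bidders one at a time into a \textit{front} group until the remaining \textit{rear} bidders have kept mass at most $k-m$. The front group then has kept mass at most $2m+1$. Each question asks a bidder whether she is in a given band, and empty questions are omitted. There are three stages:
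\begin{enumerate}
\item the front bidders, for bands $0,1,\dots,2m$ in turn;
\item the rear bidders, for bands $1,\dots,2m$ in turn;
\item the rear bidders, for band $0$.
\end{enumerate}

\textbf{Estimating demand. }
For a front bidder, set $I_j(\ell)=\one[L_j\le\ell]$ and $Z_j(\ell)=0$. For a rear bidder, set $I_j(\ell)=\one[1\le L_j\le\ell]$. Let her $Z_j(\ell)$ indicate that her coins for bands $\ell+1,\dots,2m$ are off and her coin for band $0$ is on.

In both cases, $I_j$ and $Z_j$ are independent and $\one[L_j\le\ell]=I_j+(1-I_j)Z_j$. With $a_j(\ell)=\E I_j(\ell)$, define
\[S(\ell)=\sum_j\big(a_j(\ell)+(1-a_j(\ell))Z_j(\ell)\big).\]
Then $n(\ell)-S(\ell)=\sum_j(I_j-a_j)(1-Z_j)$. The terms are independent, have mean zero, and are bounded by $1$ in absolute value. Their total variance is at most $\sum_ja_j\le4m+2$.

Let $q$ be a question in stage 1 or 2 with band $\ell$, and let $\ell\le\ell'\le2m$. Let $u_j(q,\ell')$ indicate that $j$ has an on-coin at or after $q$, and that the first such coin has band at most $\ell'$. Put $U(q,\ell')=\sum_ju_j(q,\ell')$. We have
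\begin{equation}\label{eq:sandwich}
Z_j(\ell')\le u_j(q,\ell')\le\one[L_j\le\ell'].
\end{equation}
For the first inequality, $Z_j(\ell')=1$ means that $j$'s stage-3 coin is on and that none of her on-coins has band above $\ell'$. For the second, suppose $u_j(q,\ell')=1$. Then $j$'s first on-coin overall is either the coin counted by $u_j$ or a coin before $q$. In the latter case, it has a lower band than the counted coin if $j$ is in front, and band at most $\ell$ if she is in the rear.

\textbf{The allocation. }
For $q$ in stage 3, let $E_q$ be the event that at most $k$ coins from $q$ onward are on. For $q$ in stage 1 or 2 with band $\ell$, let $E_q$ be the event that
\begin{equation}\label{eq:rule}
S(\ell)\le k-\Delta\qquad\text{and}\qquad U(q,\ell')\le S(\ell')+\Delta\quad\text{for all }\ell'\in\{\ell,\dots,2m\}.
\end{equation}
These events use only coins at or after $q$.

To check (a), suppose first that all winners said yes in stage 3. The earliest winner's event then bounds their number by $k$. Otherwise, let $q$ be the earliest question at which a winner said yes, and let $\ell'$ be the largest band of any winner. Some winner from stage 1 or 2 has band $\ell'$, so $S(\ell')\le k-\Delta$. Every winner is counted by $U(q,\ell')$, and $U(q,\ell')\le S(\ell')+\Delta\le k$.

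To check (b), turn off all of $j$'s coins. This cannot raise $S(\ell)$ or a stage-3 count. By \eqref{eq:sandwich}, her contribution to $U(q,\ell')-S(\ell')$ is always at least $-a_j(\ell')$, and it now equals that value.

\textbf{Concentration. }
Bernstein's inequality applies to a sum of independent, centered terms that are bounded by $1$ and have total variance at most $\sigma^2$. It bounds the probability of a deviation of $y$ in a given direction by $\exp(-y^2/(2\sigma^2+2y/3))$. For large $k$, this is at most $k^{-3}$ when $\sigma^2=2k$ and $y=m/2$. It is also at most $k^{-3}$ when $\sigma^2=4m+2$ and $y=\Delta-3$.

A stage-3 coin is on with probability
\[\frac{\Prob[L_j=0]}{1-\Prob[1\le L_j\le2m]}\le\Prob[L_j\le2m].\]
The expected number of on-coins in stage 3 is therefore at most $k-m$. Conditioning on one bidder's coins changes each sum by at most $1$. By a union bound, the following statements hold together with probability at least $1-1/k$, even conditional on any one bidder's coins:
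\begin{itemize}
\item $|n(\ell)-S(\ell)|\le\Delta$ for every $\ell$;
\item at most $k$ stage-3 coins are on, and $n(0)<k-2\Delta$;
\item each band $\ell\ge1$ contains at most $\Delta$ bidders;
\item $n(2m)\ge k$, if any class is dropped.
\end{itemize}
Call this event $\Gamma$. On $\Gamma$, \eqref{eq:sandwich} gives $U(q,\ell')\le n(\ell')\le S(\ell')+\Delta$. A bidder in band $\ell$ therefore wins on $\Gamma$ whenever $n(\ell)\le k-2\Delta$. Her winning probability is at least
\[X_i^*(\ell)=\max\big\{0,\ \Prob[n_{-i}(\ell)<k-2\Delta]-1/k\big\}.\]
Intersect each $E_q$ with an independent event so that the probability equals $X_i^*(\ell)$. This preserves (a) and (b). It also gives (c), because $X_i^*$ is nonincreasing in $\ell$. Lemma~\ref{lem:schedule} now applies.

\textbf{Revenue. }
Let $k'=k-3\Delta$. Let $\rho_c$ be the probability that fewer than $k'$ rivals of $c$'s owner are in lower-numbered classes. The optimal revenue with $k'$ units is $\sum_cw_c\pi_c\rho_c$. This is at least $(k'/k)\OPT$, since the largest $k'$ of $k$ nonnegative weights carry at least a fraction $k'/k$ of their sum.

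Let $V$ be the sum of $w_c\pi_c$ over kept classes. For a kept class $c$ in band $\ell$ with owner $i$,
\[\Prob[n_{-i}(\ell)<k-2\Delta]\ge\rho_c-1/k.\]
For $\ell=0$, this follows from the bound on $n(0)$ in $\Gamma$. For $\ell\ge1$, it follows because on $\Gamma$ the band adds at most $\Delta$ rivals to those in lower-numbered classes. Our auction thus loses at most $2V/k$ on kept classes, relative to the $k'$-unit optimum.

Dropped classes win in the $k'$-unit optimum only when $n(2m)<k$, which has probability at most $1/k$. They then contribute at most $kw^*$, where $w^*$ is the largest dropped weight. The kept mass is at least $k$, so $kw^*\le V$. Their expected contribution is at most $V/k$.

Finally, band $0$ has the largest weights and at least half of the kept mass, so it carries at least $V/2$. Each of its classes wins with probability at least $1/2$ in the $k$-unit optimum. Hence $V\le4\,\OPT$. Revenue is at least
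\[\Big(1-\frac{3\Delta+12}{k}\Big)\OPT,\]
and $\Delta=O(k^{1/4}(\log k)^{3/4})$. \qed

\subsubsection*{The lower bound.}
Take three \textit{core} bidders with the prior from Case 2 of the proof of Theorem~\ref{thm:env}. Their values are below $6$. Let $\OPT_2$ be their optimal revenue with two units.

A \textit{relaxed} auction is a randomized auction for the core bidders that is pay-as-bid for each seed and may serve all three, at a cost of $6$. By Lemma~\ref{lem:myerson}, its revenue net of this cost is at most $\OPT_2$. Equality requires tightness and the unique optimal two-unit allocation. The proof of Theorem~\ref{thm:env}(i) rules this out.

There are finitely many trees. For each tree, the deterministic pay-as-bid outcome functions form a compact set. Their lotteries, recorded as distributions over winner sets and expected payments, form its convex hull, which is also compact. The equilibrium conditions are closed. Hence there is a constant $c_0>0$ such that every relaxed auction nets at most $\OPT_2-c_0$.

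For $k\geq2$ units, add $k-2$ bidders who have value $6$ with probability $1-\delta$ and value $0$ otherwise. Then
\[\OPT_2+6(k-2)(1-\delta)\le\OPT\le6k.\]
Suppose that for each $\delta>0$, some strongly shill-proof randomized auction loses at most $c_0/2$. These auctions are pay-as-bid for each seed, by Lemma~\ref{lem:pab}. Along some sequence $\delta\to0$, the tree is constant and the outcome lotteries converge.

Restrict the limit to the histories in which every added bidder has value $6$. The core bidders' equilibrium inequalities pass to the limit, so the restriction is a relaxed auction. The added bidders pay at most $6(k-2)$, and at most $6(k-3)$ when all three core bidders win. This relaxed auction therefore nets at least $\OPT_2-c_0/2$, a contradiction.

So for some $\delta$, every strongly shill-proof randomized auction loses more than $c_0/2$. Hence $\varepsilon_k\ge c_0/(12k)$. \qed

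\end{document}
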